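\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb G}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\pd}{\partial}
\newcommand{\La}{\Lambda}

\title{A short proof of universality for the random-cluster model\\ on isoradial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Li and Manolescu proved that the critical random-cluster model on a doubly-periodic isoradial graph has the strong RSW property for $1\le q\le4$, and that the phase transition is discontinuous for $q>4$. We give a short proof of both theorems, starting as they do from the square lattice. The analysis of paths under repeated star-triangle transformations is replaced by one inequality, proved by modifying at most four edges: any two rows of an isoradial square lattice are about equally likely to stop a cluster. The proof applies to every isoradial graph whose rhombi have finitely many side directions.
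\end{abstract}

\section{Introduction}

The random-cluster model of Fortuin and Kasteleyn~\cite{FK} is a family of percolation measures indexed by a cluster weight $q$. It contains Bernoulli percolation and, for integer $q\ge2$, encodes the correlations of the Potts model.

On the square lattice, the nature of its phase transition is known for every $q\ge1$. The transition occurs at the self-dual point~\cite{BD}. For $q\le4$ it is continuous, and critical crossing probabilities obey bounds of Russo--Seymour--Welsh (RSW) type~\cite{DST}. For $q>4$ it is discontinuous~\cite{DGHMT,RS}.

Universality predicts that this picture does not depend on the lattice. Isoradial graphs, which go back to Duffin~\cite{Duf} and Baxter~\cite{Bax}, are a natural place to test the prediction, since they carry explicit weights that are compatible with the star-triangle transformation. The case $q=2$ was settled by Chelkak and Smirnov~\cite{CS}, and the case $q=1$ by Grimmett and Manolescu~\cite{GM13,GM14}. Duminil-Copin, Li and Manolescu~\cite{DLM} then treated all $q\ge1$ on doubly-periodic graphs. Their theorems are an input to later work on the large-scale geometry of the model~\cite{DKKMO,HM,MM}. The purpose of this paper is to prove these theorems by a simpler argument.

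\subsection{Definition of the model}

\paragraph{Isoradial graphs.}
Consider an edge-to-edge tiling of the plane by rhombi of side $1$. Its vertices come in two \emph{colours}, primal and dual, which alternate around each rhombus. The diagonals joining primal vertices form an \emph{isoradial graph} $\bbG$, and the other diagonals form its dual $\bbG^*$. We place a primal vertex at $0$. When all rhombi are squares, we write $\bbG=\bbZ^2$.

Throughout, we assume that the sides of the rhombi are $\pm v_1,\dots,\pm v_d$ for finitely many non-parallel vectors $v_i$. This holds for every doubly-periodic isoradial graph. Let $\Theta\subset(0,\pi)$ be the finite set consisting of $\pi/2$ and the angles between $\pm v_i$ and $\pm v_j$, $i\ne j$. Constants may depend on $q$ and $\Theta$, but on nothing else unless stated.

\paragraph{The random-cluster model.}
Fix $q\ge1$. An edge $e$ whose rhombus has angle $\theta$ at its dual vertices receives the weight
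\[
y_e=\sqrt q\,\frac{s(\pi-\theta)}{s(\theta)},\qquad
s(\theta)=\begin{cases}
\sin(\lambda\theta/\pi)&\text{if }\sqrt q=2\cos\lambda<2,\quad \lambda\in(0,\pi/3],\\
\theta&\text{if }q=4,\\
\sinh(\lambda\theta/\pi)&\text{if }\sqrt q=2\cosh\lambda>2.
\end{cases}
\]
The free measure on a finite graph gives a set $\omega$ of open edges a probability proportional to $q^{k(\omega)}\prod_{e\in\omega}y_e$, where $k(\omega)$ is the number of clusters. For a region $S$, we write $\phi^0_S$ for the free measure on the subgraph induced by the vertices in $S$. The free and wired infinite-volume measures are $\phi^0_\bbG$ and $\phi^1_\bbG$.

A dual edge is open when the edge that it crosses is closed. The dual configuration follows the same model on $\bbG^*$, with free and wired boundary conditions exchanged. We use the FKG inequality, the domain Markov property, the comparison between boundary conditions and finite energy as in~\cite{Gri}.

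Edges are viewed as segments, and $A\lra B$ means that an open path joins $A$ to $B$. A statement holds \emph{in both colours} if it holds for primal paths and for dual paths. The disc of radius $n$ about $z$ is $B_n(z)$, and $B_n=B_n(0)$.

\subsection{Results}

For doubly-periodic graphs, the next two statements are Theorems~1.1 and~1.2 of~\cite{DLM}.

\begin{thm}\label{thm:main}
Let $1\le q\le4$. Then
\begin{itemize}
\item $\phi^1_\bbG[0\lra\infty]=0$ and $\phi^0_\bbG=\phi^1_\bbG$;
\item there are $a,b>0$ such that $n^{-a}\le\phi^0_\bbG[0\lra\pd B_n]\le n^{-b}$ for all $n\ge2$;
\item there is $n_0$ such that, for every $\rho>0$, some $c(\rho)>0$ satisfies
\[
\phi^0_{D}\big[\text{an open path crosses }[-\rho n,\rho n]\times[-n,n]\text{ horizontally}\big]\ge c(\rho)
\]
for all $n\ge n_0$, where $D=[-(\rho+1)n,(\rho+1)n]\times[-2n,2n]$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:main2}
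Let $q>4$. Then $\phi^1_\bbG[0\lra\infty]>0$, and there is $c>0$ such that $\phi^0_\bbG[0\lra\pd B_n]\le e^{-cn}$ for all $n\ge1$.
\end{thm}

The restrictions on $n$ in Theorem~\ref{thm:main} only exclude degenerate cases. At $n=1$ the second item would assert that a probability equals $1$. For $n<n_0$, the third item follows from finite energy whenever the rectangle can be crossed at all. We do not revisit the results of~\cite{DLM} on off-critical weights, arm exponents or the quantum model.

Besides the star-triangle relation and the basic theory of the model, we use three published results.
\begin{itemize}
\item[(A)] \emph{The square lattice.} Theorems~\ref{thm:main} and~\ref{thm:main2} hold for $\bbZ^2$~\cite{DST,DGHMT}.
\item[(B)] \emph{Convex completion.} A finite simply connected patch of a rhombic tiling of the plane can be extended to a rhombic tiling of a convex polygon~\cite[Sec.~4.1]{dT}.
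\item[(C)] \emph{Non-coexistence}, used only for $q>4$. On a doubly-periodic planar graph, no translation-invariant measure satisfying the FKG inequality has almost surely both a unique infinite primal cluster and a unique infinite dual cluster~\cite{She}, \cite[Thm.~1.5]{DRT}.
\end{itemize}

In~\cite{DLM}, as in~\cite{GM14}, the star-triangle transformation is realised as a random map on configurations, and open paths are followed through long sequences of such maps. Two separate estimates control them. A comparison with a growing sandpile keeps circuits from rising too high, and a stochastic domination keeps vertical crossings from collapsing. This is done in two rounds, after which periodic graphs are reached through a grid of tracks. The case $q>4$ needs a half-plane estimate and further constructions.

Here we consider instead the probability that a cluster crosses a given set of rows. It does not depend on the order of the rows, and a local modification shows that its increments in different rows are comparable (Lemma~\ref{lem:key}). Since this inequality is symmetric, it bounds the height of clusters from above and from below at once, for all $q\ge1$. One comparison with $\bbZ^2$ is then enough, and general graphs follow from the pigeonhole principle.

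Several ideas come from earlier work. Exchanging rows, bounding sideways motion deterministically, and clearing a region by star-triangle transformations are due to Grimmett and Manolescu. Their~\cite[Lem.~6.9]{GM14} is the closest ancestor of Lemma~\ref{lem:key}. Comparing increments by a local modification is in the spirit of Aizenman and Grimmett~\cite{AG}. From~\cite{DLM} we take the use of circuits to screen boundary conditions and, for $q>4$, the use of a long strip of fixed width.

\paragraph{Organisation of the paper.}
Section~\ref{sec:stt} contains all uses of the star-triangle transformation and is valid for every $q\ge1$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:small} and Theorem~\ref{thm:main2} in Section~\ref{sec:large}, in each case first for isoradial square lattices.

\section{Star-triangle transformation}\label{sec:stt}

\subsection{The transformation on rhombic tilings}

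A hexagon tiled by three rhombi has exactly one other such tiling. Passing from one to the other is called a \emph{flip}. It exchanges a triangle, with weights $y_1,y_2,y_3$, and a star, with weights $q/y_1,q/y_2,q/y_3$. The angles $\theta$ of the three edges of the triangle add up to $2\pi$, which gives the classical identity
\[
y_1y_2y_3+y_1y_2+y_2y_3+y_3y_1=q
\]
(see~\cite[Sec.~5.3]{Ken04}). The triangle leaves its three vertices separate, joins a given pair only, or joins all three, with total weights $1$, $y_i$ and $q$ respectively. For the star, counting a factor $q$ when its centre is isolated, all these weights are multiplied by the same number $q^2/(y_1y_2y_3)$. The dual connections in the hexagon are determined by the primal ones. Hence, for the free measure on a tiled polygon and any union $Q$ of its rhombi:
\begin{equation}\label{eq:YB}
\parbox{0.85\textwidth}{\emph{Flips inside $Q$ preserve the joint law of the configuration outside $Q$ and of the connections, in both colours, made within $Q$ between vertices of $\pd Q$.}}
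\end{equation}

\subsection{Switching between isoradial square lattices}

Given a sequence $\beta=(\beta_j)$ in $\Theta$, let $\bbL(\beta)$ be the tiling with vertices labelled $(x,j)$, in which the step from $(x,j)$ to $(x+1,j)$ is the vector $1$, and the step from $(x,j)$ to $(x,j+1)$ is $e^{i\beta_j}$. The vertex $(x,j)$ is primal when $x+j$ is even. The vertices at height $j$ form \emph{line} $j$, and the rhombi between lines $j$ and $j+1$ form \emph{row} $j$. Line $0$ is the \emph{base}. In these coordinates, set $\La_n=[-n,n]^2$ and $I_n=[-n,n]\times\{0\}$.

When $\beta$ is finite, $\bbL(\beta)$ is a horizontally infinite strip, and we write $\phi_\beta$ for its free measure. By finite energy, all clusters of both colours in the strip are finite.

The first lemma is Baxter's commutation of transfer matrices. Probabilistic versions of it also appear in~\cite{DKKMO,MM}.

\begin{lem}\label{lem:exchange}
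Exchanging $\beta_{j-1}$ and $\beta_j$ preserves the joint law under $\phi_\beta$ of the configuration outside rows $j-1$ and $j$, and of the connections, in both colours, made within these rows between vertices of lines $j\pm1$.
\end{lem}

\begin{proof}
Cut the strip to $|x|\le L$. If $\beta_{j-1}\ne\beta_j$, the two rows form a notch at one end. Fill it with a rhombus. Then $2L$ successive flips carry this rhombus to the other end and exchange the rows. Apply~\eqref{eq:YB}, with $Q$ made of the two rows and the extra rhombus.

Now let $L\to\infty$. By finite energy, on each side of a fixed window there are a fully closed column and a fully open column, at distances that are tight in $L$. These columns confine the connections of both colours, and the closed ones decouple the window from the extra rhombus. The identity therefore passes to the limit.
\end{proof}

Call $\beta'$ a \emph{rearrangement} of $\beta$ if it is obtained by permuting the rows above the base among themselves, and those below among themselves. Fix a colour and a finite subset $I$ of the base containing a vertex of that colour. Let $\calC$ be the set of vertices connected to $I$ in that colour, and let $h$ be the largest height in $\calC$.

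\begin{prop}\label{prop:compare}
There is an integer $C$ such that the following holds for every strip $\beta$ and every rearrangement $\beta'$.
\begin{itemize}
\item[(a)] If $1\le n\le m$ and there are at least $m$ rows above the base, then
\[
\phi_\beta[h\ge n]\ge(1-Cn/m)\,\phi_{\beta'}[h\ge m].
\]
\item[(b)] If $I\subset I_n$ and there are at least $Cn$ rows on each side of the base, then
\[
\phi_{\beta'}[I\lra\pd\La_{Cn}]\le5\,\phi_\beta[I\lra\pd\La_n].
\]
\end{itemize}
\end{prop}

By Lemma~\ref{lem:exchange}, exchanging the two rows next to line $j\ne0$ preserves the law of the part of $\calC$ off line $j$. Regard the rows as labelled objects. For a set $S$ of rows above the base, let
\[
f(S)=\text{the probability that }h\ge|S|\text{ when the first $|S|$ rows above the base are those of }S.
\]
Any two such arrangements differ by exchanges at lines other than $0$ and $|S|$, so $f$ is well defined. It is decreasing in $S$.

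\begin{lem}\label{lem:key}
There is $\delta\in(0,1)$ such that, for any $S$ and any two further rows $a,b$ above the base,
\[
f(S\cup\{a\})-f(S\cup\{a,b\})\ \ge\ \delta\,\big(f(S\cup\{b\})-f(S\cup\{a,b\})\big).
\]
\end{lem}

\begin{proof}
Let $k=|S|$. Write $\phi_{ab}$ for the measure of an arrangement that starts with $S,a,b$, and $\phi_{ba}$ for the measure after exchanging $a$ and $b$. The claim is that
\[
\phi_{ab}[h=k+1]\ge\delta\,\phi_{ba}[h=k+1].
\]
When $h=k+1$, call the vertices of $\calC$ on line $k+1$ \emph{tips}. The two upper edges of a tip are closed, and at least one of its two lower edges is open. Call the tip \emph{double} if both are open. Let $E$ be the event that $h=k+1$ and some tip is double.

The event $E$ occurs if and only if $\calC$ misses line $k+2$ and two vertices of $\calC$ on line $k$ are connected within rows $k$ and $k+1$. Hence $\phi_{ab}[E]=\phi_{ba}[E]$ by Lemma~\ref{lem:exchange}.

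Suppose now that $h=k+1$ and no tip is double. Let $t$ be the leftmost tip and let $tu$ be its closed lower edge. Open $tu$ and, if $u\notin\calC$, close the three other edges at $u$. This adds at most the vertex $u$ to $\calC$, so $h$ is unchanged and $t$ becomes the only double tip. Thus $t$ can be read from the new configuration, and only the edges at one of its two lower neighbours have changed. By finite energy, there is a constant $\delta\in(0,1)$ such that
\[
\delta\,\phi_{ba}[h=k+1]\le\phi_{ba}[E]=\phi_{ab}[E]\le\phi_{ab}[h=k+1].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(a) We prove the bound with $C_0=\lceil2/\delta\rceil$ in place of $C$, and may assume $m\ge2n$. Let $a_1,\dots,a_n$ be the first $n$ rows of $\beta$ above the base. Among the set $T$ of the first $m$ rows of $\beta'$, choose $b_1,\dots,b_{m-n}$ different from the $a_i$. Put $F(i,k)=f(\{a_1,\dots,a_i,b_1,\dots,b_k\})$. For $i,k\ge1$, Lemma~\ref{lem:key} reads
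\[
F(i,k-1)\ge\delta F(i-1,k)+(1-\delta)F(i,k).
\]
So $F$ is a supermartingale along the walk that starts at $(n,0)$ and at each step increases $k$ by one and, with probability $\delta$, decreases $i$ by one. Stop the walk when $i=0$ or $k=m-n$. If it stops with $i=0$, its final value is at least $f(T)$. The time needed for $n$ decreases has mean $n/\delta$, so Markov's inequality gives
\[
F(n,0)\ge\Big(1-\frac{n}{\delta(m-n)}\Big)f(T)\ge(1-C_0n/m)f(T).
\]

(b) Let $p=\phi_\beta[I\lra\pd\La_n]$ and $m=2C_0n$. By (a), $\phi_{\beta'}[h\ge m]\le2p$. Likewise, $\calC$ reaches line $-m$ with probability at most $2p$.

To control the width, let $w=\max\{|x|-j:(x,j)\in\calC,\ j\ge0\}$. Move one row lying above the base upwards by successive exchanges, and couple the sets $\calC$ so that each exchange changes them only on the line concerned. We claim that the new vertices all satisfy $|x|-j\le w+2$, where $w$ is the value before the move. Indeed, after the exchange at line $j$, each vertex of $\calC$ on that line has a neighbour in $\calC$ on line $j-1$ or $j+1$. A neighbour on line $j-1$ has the same or a larger value of $|x|-j$, which is at most $w+2$ by induction. A neighbour on line $j+1$ has not been updated yet, so its value is at most $w$, and the two values differ by at most $2$. Thus the move increases $w$ by at most $2$. The same holds below the base.

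Let $\beta''$ agree with $\beta$ in the first $n$ rows on each side of the base, with the other rows ordered as in $\beta'$. By Lemma~\ref{lem:exchange}, $\phi_{\beta''}[I\lra\pd\La_n]=p$, so $\calC\subset\La_n$ with $\phi_{\beta''}$-probability at least $1-p$. We obtain $\beta'$ from $\beta''$ by moving these rows away from the base one at a time, outermost first. This takes $n$ moves on each side, so
\[
\phi_{\beta'}\big[\,|x|-|j|\le3n\text{ for all }(x,j)\in\calC\,\big]\ge1-p.
\]
Together with the two bounds on the height, this proves (b) with $C=2C_0+3$.
\end{proof}

\subsection{From general graphs to square lattices}\label{sec:convex}

A \emph{$v$-track} is a maximal chain of rhombi glued along sides equal to $\pm v$. By (B), the rhombi of $\bbG$ around any given disc are part of a tiled convex polygon $Z$. We may assume that $Z$ uses only the directions $v_i$, since a track of another direction misses those rhombi and can be collapsed.

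Draw $v=v_i$ pointing upwards. As $Z$ is convex, the $v$-tracks are disjoint and run from its left side to its right side. Each is bounded by two paths going from left to right, which we call its \emph{sides}. We can \emph{pad} $Z$ by gluing further $v$-tracks along its top and bottom, and the result is again convex.

For a vertex $u$ of $Z$, let $x_i(u)$ be the signed number of $v_i$-tracks separating it from $0$. These are de Bruijn's coordinates~\cite{dB}: $u=\sum_ix_i(u)v_i$. Put $\|u\|=\max_i|x_i(u)|$. This is comparable to the Euclidean norm of $u$, because the angles of the rhombi are bounded below. Along an edge of either colour, each coordinate changes by at most one. Along a side of a track, each coordinate is monotone. Therefore
\begin{equation}\label{eq:side}
\text{a side of a track meets $\{\|u\|\le r\}$ in a path of at most $2dr$ steps.}
\end{equation}

Let $\ell$ be a side of a $v_i$-track, and let $r$ be the value of $x_i$ on it. Define a new tiling $Z_\ell$ of the same polygon by stacking all the $v_i$-tracks against $\ell$, each on its own side of $\ell$, and sliding the other rhombi along $v_i$ away from $\ell$. After a rotation taking $v_i$ to $1$, the stack is a rectangle in a lattice $\bbL(\beta)$. The path $\ell$ becomes vertical, and the $\beta_j\in\Theta$ are the angles of its steps.

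\begin{lem}\label{lem:straight}
For $I\subset\ell$ and any value $r+k$ taken by $x_i$ on $Z$, we have in both colours
\[
\phi^0_Z\big[I\lra\{x_i=r+k\}\big]\le\phi^0_{Z_\ell}\big[I\lra\ell+kv_i\big].
\]
\end{lem}

\begin{proof}
We first check that the tracks can be stacked by flips, which is a special case of~\cite{Ken93}. Let $\gamma$ be the lower side of the first $v_i$-track above $\ell$, and suppose $\gamma\ne\ell$. Each rhombus between $\ell$ and $\gamma$ has two upper sides, a left one and a right one. The first step of $\gamma$ that leaves $\ell$ is the left upper side of the rhombus below it. If the right upper side of that rhombus is not the next step of $\gamma$, then the next step is again a left upper side. This cannot go on forever, so some rhombus has both upper sides on $\gamma$. It forms a hexagon with two rhombi of the track, and a flip moves the track below it. Repeating this brings the track down to $\ell$, and the following tracks are treated in turn.

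Say $k>0$, and let $\ell_k$ be the upper side of the $k$th track above $\ell$ in $Z$. A path from $I$ to $\{x_i=r+k\}$ must meet $\ell_k$. Stack the first $k$ tracks, using flips between $\ell$ and $\ell_k$. By~\eqref{eq:YB}, this preserves the probability of $I\lra\ell_k$, an event which now implies $I\lra\ell+kv_i$. The remaining flips take place above $\ell+kv_i$ or below $\ell$, so they preserve the probability of the latter event.
\end{proof}

\section{Proofs for $1\le q\le4$}\label{sec:small}

\subsection{Notation and a criterion}

Say that a measure $\mu$ \emph{agrees with $\bbG$ on $S$} if it is a random-cluster measure on a planar graph which, in a neighbourhood of $S$, has the same rhombi as $\bbG$ and no boundary. Such a measure dominates $\phi^0_S$, and the same holds for the dual model. The following standard bound in the other direction is valid for all $q\ge1$.

\begin{lem}\label{lem:free}
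Let $\mu$ be a random-cluster measure on a graph, with no vertex of the bounded region $S$ wired by the boundary conditions. Let $U\subset S$, and let $A$ be an increasing event determined by the open edges connected to $U$. Then
\[
\mu[A]\le\phi^0_S[A]+\mu[U\text{ is connected to a vertex outside }S].
\]
\end{lem}

\begin{proof}
Let $W$ be the set of vertices of $S$ that are not connected to a vertex outside $S$. Given $W$, the configuration on $W$ has law $\phi^0_W$, which is dominated by $\phi^0_S$. Unless $U$ is connected to a vertex outside $S$, this configuration determines $A$.
\end{proof}

Say that $\bbG$ has the \emph{circuit property} if for every $\eta>0$ there is $K$ such that
\begin{equation}\label{eq:circuit}
\phi^0_{B_{Kn}(z)}\big[\text{an open circuit surrounds }B_n(z)\big]\ge1-\eta\qquad\text{for all }z\in\bbR^2,\ n\ge1,
\end{equation}
and the same holds on $\bbG^*$. Every $\mu$ that agrees with $\bbG$ on $B_{Kn}(z)$ then satisfies
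\begin{equation}\label{eq:arm}
\mu\big[B_n(z)\lra\pd B_{Kn}(z)\big]\le\eta\qquad\text{in both colours.}
\end{equation}
For $q\le4$, the lattice $\bbZ^2$ has the circuit property. Indeed, by (A) and the FKG inequality, each of a sequence of well-separated annuli contains a circuit with probability bounded below, whatever the configuration in the others.

Conversely, it suffices to check~\eqref{eq:arm} for one convenient measure.

\begin{lem}\label{lem:criterion}
Suppose that for every $\eta>0$ there is $K$ with the following property: for all $z$ and $R$, some measure that agrees with $\bbG$ on $B_R(z)$ satisfies~\eqref{eq:arm} for all $1\le n\le R/K$. Then $\bbG$ has the circuit property, with constants depending only on the map $\eta\mapsto K$.
\end{lem}

\begin{proof}
Take $z=0$ and $R=4K^2n$. If no dual path joins $B_{3n}$ to $\pd B_{3Kn}$, then an open circuit in $B_{4Kn}$ surrounds $B_n$. This event thus has $\mu$-probability at least $1-\eta$. By Lemma~\ref{lem:free} with $U=B_{4Kn}$ and $S=B_R$, it has $\phi^0_S$-probability at least $1-2\eta$. Now exchange the colours.
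\end{proof}

At the cost of changing $K$, we may centre the discs in these statements at vertices of the tiling, and replace them by the boxes $\La_n$ or the sets $\{\|u\|\le n\}$.

\subsection{Isoradial square lattices}

For the rest of this section, $1\le q\le4$.

\begin{prop}\label{prop:square}
The lattices $\bbL(\beta)$, $\beta\in\Theta^\bbZ$, have the circuit property, with constants that do not depend on $\beta$.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:criterion}, and by translation may do so at the origin. Take rows $-N,\dots,N-1$ of $\beta$, add $N$ rows of angle $\pi/2$ above and $N$ below, and let $\mu$ be the free measure on this strip. Given $\eta$ and $R$, we take $N$ so large that all boxes below lie in $\La_{N/2}$.

Whichever line through $\La_{N/2}$ is chosen as the base, some rearrangement has $N$ rows of angle $\pi/2$ on each side of it. The measure of this rearrangement agrees with $\bbZ^2$ on a large box. We claim that there is $K=K(\eta)\ge2$ such that, in both colours and for every vertex $u$,
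\begin{align}
\mu\big[u+I_n\lra u+\pd\La_{Kn}\big]&\le\eta,\label{eq:confined}\\
\mu\big[u+I_{Kn}\lra\text{the line at height $2n$ above }u\big]&\ge1-\eta.\label{eq:tall}
\end{align}
The first bound follows from Proposition~\ref{prop:compare}(b) and~\eqref{eq:arm} for $\bbZ^2$. For the second, let $m=\lceil4Cn/\eta\rceil$. If $K$ is large, then in the rearranged strip a circuit of the given colour surrounds $u+\La_m$ inside $u+\La_{Kn}$ with probability at least $1-\eta/2$. Such a circuit joins $u+I_{Kn}$ to the line at height $m$ above $u$. Proposition~\ref{prop:compare}(a) now gives~\eqref{eq:tall}.

Let $u_\pm=(\pm3K^2n,-n)$. Apply~\eqref{eq:tall}, and~\eqref{eq:confined} at scale $Kn$, to the dual clusters of the segments $u_\pm+I_{Kn}$. With probability at least $1-4\eta$, there are dual paths from line $-n$ to line $n$ on both sides of $\La_n$, contained in $2K^2n\le|x|\le4K^2n$. A primal path from $\La_n$ to $\pd\La_{5K^3n}$ must then touch one of the two segments $(0,\pm n)+I_{4K^2n}$. Applying~\eqref{eq:confined} to these segments gives
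\[
\mu\big[\La_n\lra\pd\La_{5K^3n}\big]\le6\eta.
\]
The same argument applies with the colours exchanged.
\end{proof}

\subsection{General isoradial graphs}

\begin{prop}\label{prop:general}
The graph $\bbG$ has the circuit property.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:criterion} again, at the origin, with $\mu=\phi^0_Z$. Here $Z$ is a convex polygon as in Section~\ref{sec:convex} that contains a disc of $\bbG$ of radius $N$, padded with $N$ tracks on both sides in every direction. The number $N$ is much larger than all scales below. Fix a colour.

For an integer $r\ge1$, an index $i$ and a sign $\pm$, consider the track that separates $x_i=\pm r$ from $x_i=\pm(r+1)$. Let $\ell$ be its side on which $x_i=\pm r$. We call $I=\ell\cap\{\|u\|\le r\}$ a \emph{face} of radius $r$ and direction $i$. There are $2d$ faces of radius $r$, and a path leaving $\{\|u\|\le r\}$ visits one of them.

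By~\eqref{eq:side}, a non-empty face $I$ lies in a box of radius $2dr$ of the square lattice that surrounds $\ell$ in $Z_\ell$. Lemma~\ref{lem:straight}, Proposition~\ref{prop:square} and~\eqref{eq:arm} give an integer $K=K(\eta)$ such that
\begin{equation}\label{eq:face}
\phi^0_Z\big[I\lra\{|x_i|=Kr\}\big]\le\eta.
\end{equation}

A path from $\{\|u\|\le n\}$ to $\{\|u\|>K^dn\}$ visits a face of each of the $d+1$ radii $n,Kn,\dots,K^dn$. Two of these faces have the same direction, so the event in~\eqref{eq:face} occurs for the one of smaller radius. There are at most $2d^2$ choices for that face. Hence
\[
\phi^0_Z\big[\{\|u\|\le n\}\lra\{\|u\|>K^dn\}\big]\le2d^2\eta.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be given by the circuit property for $\eta=1/2$, and let $r_k=(10K)^k$. By~\eqref{eq:arm}, the event $B_{r_k}\lra\pd B_{Kr_k}$ has $\phi^1_\bbG$-probability at most $1/2$ given the configuration outside $B_{5Kr_k}$, which determines the same events at all larger scales. Therefore $\phi^1_\bbG[0\lra\pd B_{r_k}]\le2^{-k}$. This gives the polynomial upper bound, up to a constant factor. It holds around every vertex, so $\phi^1_\bbG$ has no infinite cluster. Letting $S$ increase to $\bbR^2$ in Lemma~\ref{lem:free} yields $\phi^1_\bbG\le\phi^0_\bbG$, so the two measures are equal.

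For the lower bounds, suppose that the interiors of finitely many open circuits meet and cover a segment. Keep the circuits whose interiors are maximal for inclusion. Their interiors still cover the segment, and two of these circuits intersect whenever their interiors overlap. Their union is therefore connected.

For $n\ge n_0=K$, cover $[-\rho n,\rho n]\times\{0\}$ by $O(1+\rho K)$ discs of radius $n/K$ centred on it. By~\eqref{eq:circuit} and the FKG inequality, with $\phi^0_D$-probability at least $2^{-O(1+\rho K)}$ each disc is surrounded by an open circuit lying within distance $n$ of its centre. The connected set obtained from these circuits stays in $\bbR\times[-n,n]$ and extends beyond both ends of the segment. It thus contains the required crossing.

Similarly, cover $[2K,n]\times\{0\}$ by $O(K\log n)$ discs $B_{|z|/(2K)}(z)$ centred on it. With $\phi^0_\bbG$-probability at least $2^{-O(K\log n)}$, the corresponding circuits connect $B_{6K}$ to $\pd B_n$. Joining this connection to $0$ costs a constant factor, by finite energy.

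Finally, $\phi^0_\bbG[0\lra\pd B_n]$ is positive and bounded away from $1$. For $n\ge2$, the constant factors in both bounds can therefore be absorbed in $a$ and $b$.
\end{proof}

\section{Proofs for $q>4$}\label{sec:large}

In this section $q>4$, and all connections are primal unless stated otherwise.

\subsection{Isoradial square lattices}

\begin{prop}\label{prop:square2}
There are $c,C'>0$ such that $\phi^0_{\bbL(\beta)}[0\lra\pd\La_n]\le C'e^{-cn}$ for all $\beta\in\Theta^\bbZ$ and $n\ge1$.
\end{prop}

\begin{proof}
Let $\gamma$ be a periodic sequence taking every value in $\Theta$. The measure $\phi^0_{\bbL(\gamma)}$ has no infinite cluster. Indeed, a horizontal shift by one step exchanges the colours of $\bbL(\gamma)$, so the dual measure, which is wired, dominates a translate of $\phi^0_{\bbL(\gamma)}$. An infinite primal cluster would thus force an infinite dual one. Both would exist almost surely by ergodicity and be unique by the Burton--Keane argument (see~\cite{Gri}), contradicting (C).

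Let $C$ be as in Proposition~\ref{prop:compare}, and take $M\ge n$ and $R\ge Cn$. A sufficiently tall strip of $\bbL(\gamma)$ has a rearrangement $\beta'$ that agrees with $\beta$ in the first $R$ rows on each side of the base. It also has a rearrangement $\sigma$ whose first $CM$ rows on each side have angle $\pi/2$. Use in turn the comparison between boundary conditions, Proposition~\ref{prop:compare}(b), Lemma~\ref{lem:free}, and Proposition~\ref{prop:compare}(b) again:
\begin{align*}
\phi^0_{\La_R}[0\lra\pd\La_{Cn}]
&\le\phi_{\beta'}[0\lra\pd\La_{Cn}]\le5\,\phi_\sigma[0\lra\pd\La_n]\\
&\le5\,\phi^0_{\bbZ^2}[0\lra\pd\La_n]+5\,\phi_\sigma[0\lra\pd\La_{CM}]\\
&\le5\,\phi^0_{\bbZ^2}[0\lra\pd\La_n]+25\,\phi^0_{\bbL(\gamma)}[0\lra\pd\La_M].
\end{align*}
The measure on the left is that of the box $\La_R$ of $\bbL(\beta)$. Let $M\to\infty$, then $R\to\infty$, and apply (A).
\end{proof}

\subsection{General isoradial graphs and conclusion}

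\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $Z$ be a convex polygon as in Section~\ref{sec:convex}, containing an arbitrarily large disc of $\bbG$ and padded with $n$ tracks on both sides in every direction. Stop a path from $0$ when it first reaches $\{\|u\|=n\}$, say with $x_i=n$. The path has crossed the track between $x_i=0$ and $x_i=1$, so it has visited a vertex $u$ with $\|u\|\le n$ on the lower side $\ell$ of that track. By~\eqref{eq:side}, there are at most $2d(2dn+1)$ choices for $i$, the sign of $x_i$, and $u$.

Fix such a choice and pad $Z$ with $M\ge n$ more $v_i$-tracks on both sides. This only increases connection probabilities. Apply Lemma~\ref{lem:straight} to the padded polygon, and then Lemma~\ref{lem:free} with $S=\ell+[-M,M]v_i$:
\[
\phi^0_Z\big[u\lra\{x_i=n\}\big]\le\phi^0_S\big[u\lra\ell+nv_i\big]+\phi^0_{Z_\ell}\big[u\lra(\ell+Mv_i)\cup(\ell-Mv_i)\big].
\]
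Since $S$ is a rectangle in some $\bbL(\beta)$, the first term is at most $C'e^{-cn}$ by Proposition~\ref{prop:square2}. The second tends to $0$ as $M\to\infty$. Indeed, the length of the $v_i$-tracks does not depend on $M$, so each is fully closed with conditional probability bounded below.

Summing over the choices and letting the disc grow gives
\[
\phi^0_\bbG\big[0\lra\{\|u\|=n\}\big]\le2d(2dn+1)\,C'e^{-cn}.
\]
As $\|u\|$ is comparable to the Euclidean norm, and $0$ is isolated with positive probability, the stated decay follows after decreasing $c$.

The same bound holds on $\bbG^*$ around every vertex, with the same constant. Under $\phi^1_\bbG$, the dual configuration has law $\phi^0_{\bbG^*}$. A dual circuit surrounding $B_r$ contains a vertex $u$ with $|u|>r$, and connects it to $\pd B_{|u|}(u)$. The probability that such a circuit exists is thus at most $\sum_{|u|>r}e^{-c|u|}$, which is less than $1$ for large $r$. So $\phi^1_\bbG$ has an infinite cluster with positive probability, and the FKG inequality gives $\phi^1_\bbG[0\lra\infty]>0$.
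\end{proof}

\end{document}
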